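\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{openproblem}{Open problem}[section]
\newenvironment{dsproblem}[1]{\par\medskip\noindent
  \textbf{Problem #1 \textup{(Dinh--Sibony)}.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oP}{\omega_{\mathrm P}}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\title[A maximal inequality for harmonic currents]{A maximal inequality
and three problems of Dinh and Sibony on holomorphic foliations}
\author{Claude}
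\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F75; Secondary 32U40, 37A30.}
\keywords{Holomorphic foliation, harmonic current, Poincar\'e mass,
maximal inequality, geometric ergodic theorem.}

\begin{document}
\begin{abstract}
We give short proofs of Zhangchi Chen's answers to three problems of
Dinh and Sibony. A single maximal inequality, obtained by pairing the
current with one smooth function, shows that a positive directed
$dd^c$-closed current has finite Poincar\'e mass and also proves the
geometric ergodic theorem. Neither a disintegration of the current nor
a heat diffusion is used.

In Chen's example with a rate of convergence, Harnack's inequality
replaces the spectral analysis, and five derivatives of the test form
suffice in place of eleven.

The mass bound, the ergodic theorem, and the logarithmic growth of every
hyperbolic leaf are proved on any compact complex manifold and for a
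singular set of any dimension.
\end{abstract}
\maketitle

\section{Introduction}

The geometric ergodic theorem of Dinh, Nguy\^en and Sibony \cite{DNS}
recovers an extremal harmonic current from large Poincar\'e disks in a
typical leaf. Dinh and Sibony \cite{DS} raised three questions about
it, which Chen \cite{Chen} recently answered. We prove his three
theorems by more elementary means, each in a stronger form. We begin
with the questions, then give the statements, their scope, and the
origin of the ideas used.

\subsection{The three problems}

Let $M$ be a compact complex manifold of dimension $m$ with a Hermitian
form $\omega$. A \emph{foliation by curves} $\F$ is given by a
holomorphic line bundle $\Lambda$ and a nonzero holomorphic bundle map
$\iota\colon\Lambda\to TM$. Its singular set $E$ is the zero set of
$\iota$, and leaves are taken in $X=M\setminus E$. This covers the
saturated foliations of \cite{Chen}, because a saturated rank-one
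subsheaf of $TM$ is reflexive and hence invertible.

A positive current $T$ of bidimension $(1,1)$ on $M$ is \emph{directed}
if, on $X$, the measure $T\wedge\theta$ depends only on the restriction
of the $(1,1)$-form $\theta$ to the leaves. We call $T$ \emph{harmonic}
if it is positive, directed, and $dd^c$-closed on $M$, where
$dd^c=(i/\pi)\partial\bar\partial$. Extremality refers to the cone of
harmonic currents, and $\|T\|_\omega=\pair T\omega$.

Let $H\subset X$ be the union of the hyperbolic leaves. For $a\in H$,
let $\phi_a\colon\D\to L_a$ be a universal covering of the leaf through
$a$, with $\phi_a(0)=a$. For $0<r<1$, the Nevanlinna characteristic and
the Nevanlinna current are
\[
 \mathcal T_a(r)=\int_\D\log^+\frac r{|\zeta|}\,\phi_a^*\omega,
 \qquad
 \pair{\tau^a_r}{\theta}=\frac1{\mathcal T_a(r)}
       \int_\D\log^+\frac r{|\zeta|}\,\phi_a^*\theta .
\]
When the singularities are linearizable, the theorem of \cite{DNS} says
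that an extremal harmonic current of mass one carried by $H$ is the
limit of $\tau^a_r$, as $r\to1$, for almost every $a$. We paraphrase the
questions, keeping the numbers of \cite{DS}.

\begin{dsproblem}{2.2(i)}
Can linearizability be dropped from this theorem?
\end{dsproblem}

\begin{dsproblem}{2.2(ii)}
Find an extremal harmonic current for which the convergence has an
explicit speed on smooth test forms.
\end{dsproblem}

\begin{dsproblem}{2.4}
Does $\mathcal T_a(r)$ grow at least like a multiple of
$\log\frac1{1-r}$ on all hyperbolic leaves, whether or not a diffuse
harmonic current exists?
\end{dsproblem}

\subsection{The three results}

Put $\ell(r)=-\log(1-r^2)$ and $\omega_\D=dd^c\ell(|\zeta|)$. The
leafwise Poincar\'e form $\oP$ is defined by $\phi_a^*\oP=\omega_\D$ on
$H$ and by $\oP=0$ on $X\setminus H$.

\begin{maintheorem}[Problem 2.2(i)]\label{main:mass}
Let $\F$ be a foliation by curves on a compact Hermitian manifold
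$(M,\omega)$. There is a constant $A=A(M,\omega,\F)$ such that
\[
 \int_{M\setminus E}T\wedge\oP\le A\|T\|_\omega
\]
for all harmonic currents $T$. If moreover $T\neq0$ is extremal and
$T\wedge\omega$ is carried by $H$, then $\tau^a_r\to T/\|T\|_\omega$ as
$r\to1$, for $(T\wedge\omega)$-almost every $a$.
\end{maintheorem}

\begin{maintheorem}[Problem 2.2(ii)]\label{main:rate}
Some smooth projective surface $(M,\Omega)$ carries a nonsingular
foliation, all of whose leaves are dense and hyperbolic, whose only
harmonic current of mass one is a smooth closed form $T$. In particular
$T$ is diffuse and extremal. There is a constant $C$ such that
\[
 |\pair{\tau^a_r-T}{\theta}|\le\frac{C\|\theta\|_{C^5}}{\ell(r)}
\]
for all smooth $(1,1)$-forms $\theta$, all $a\in M$, and all $0<r<1$.
\end{maintheorem}

\begin{maintheorem}[Problem 2.4]\label{main:growth}
Let $\F$ and $A$ be as in Theorem~\ref{main:mass}. Each $a\in H$ admits
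a constant $C_a\ge0$ with
\[
 \mathcal T_a(r)\ge A^{-1}\ell(r)-C_a,\qquad 0<r<1 .
\]
\end{maintheorem}

\subsection{Extent of the answers}

\emph{Problems 2.2(i) and 2.4.}
Chen proves Theorems~\ref{main:mass} and~\ref{main:growth} when $M$ is
K\"ahler and $E$ is finite. Neither assumption appears here, so Open
problems~5.1 and~5.3 of \cite{Chen} have affirmative answers.

\emph{Problem 2.2(ii).}
Theorem~\ref{main:rate} contains Chen's statement, which has the
$C^{11}$ norm on the right. Like his, it concerns a foliation built for
the purpose. We obtain no rate for a foliation given in advance.

\subsection{Earlier work and proof strategy}

The Poincar\'e mass was known to be finite for linearizable
singularities \cite{DNS} and, for Brody hyperbolic foliations, for
nondegenerate ones \cite{Bacher}. Chen treats all isolated
singularities in three steps. He shows that a potential of the
Poincar\'e metric tends to $-\infty$ on $E$. Its truncations are only
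Borel in the transverse direction, so he proves a Stokes formula for
them by disintegrating $T$ along plaques. For convergence he then quotes
\cite[Theorems~7.1 and~7.7]{DNS}, which rest on a heat semigroup
attached to $T$ and on measurable families of uniformizations.

We replace these three steps by a maximal inequality for Nevanlinna
averages, Lemma~\ref{lem:max}. Its proof uses $dd^cT=0$ once, on a
smooth function. Applied to the Poincar\'e form, it turns growth along
each leaf into the mass bound. Applied to a function that is small in
$L^1$, it gives convergence. We quote no result from \cite{Chen} or
\cite{DNS}, and we need no asymptotic estimate at $E$.

The inequality seems to be new, but the ideas around it are not.
Deducing pointwise convergence from a maximal inequality and the density
of coboundaries is the classical route to Birkhoff's theorem, and
Lemma~\ref{lem:max} plays the part of Hopf's maximal lemma
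\cite{Garsia}. The Hahn--Banach argument for density is in the tradition
of Sullivan \cite{Sullivan}; see \cite{DK} for leafwise Laplacians. Our
test function is a finite, smoothed version of a disk envelope in the
style of Poletsky \cite{Poletsky}, glued with a variant of the
regularized maximum \cite[Chapter~I, \S5.E]{Demailly}. For a related use
of obstacle problems in Euclidean maximal inequalities, see \cite{SS}.
Lemma~\ref{lem:tube} is standard: it consists of Reeb's local stability
and a semicontinuity property that goes back to Verjovsky
\cite{Verjovsky} and Candel \cite{Candel}. We include its proof.

The example in Theorem~\ref{main:rate} and the use of Fourier modes are
Chen's; we specialize his curve. Our change is to invert the Laplacian
on each mode by Harnack's inequality. This removes the perturbation
theory of eigenvalues, the uniform Sobolev estimates, and the separate
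proofs of extremality and density.

Theorem~\ref{main:growth} is attributed in \cite{DS} to Forn\ae ss and
Sibony \cite{FS} when $E$ is empty. Our proof is Chen's combination of
flow disks, which he traces to Brunella, with Jensen's formula. We only
observe that flow disks of one fixed radius are enough.

Sections~\ref{sec:mass}--\ref{sec:growth} treat the three theorems in
order, and Section~\ref{sec:open} records what remains open.

\section{Finite Poincar\'e mass and arbitrary singularities}
\label{sec:mass}

For a $(1,1)$-form $\theta$, let $\theta/\omega$ be the function on $X$
obtained by dividing the restrictions of the two forms to the leaves.
Write
\[
 \Delta u=dd^cu/\omega,\qquad p=\oP/\omega,\qquad
 N_rf(a)=\int_\D\log^+\frac r{|\zeta|}\,\phi_a^*(f\omega)\quad(a\in H).
\]
If $T$ is harmonic and $\mu=T\wedge\omega$, then
$T\wedge\theta=(\theta/\omega)\mu$ on $X$. Also $N_r1(a)=\mathcal T_a(r)$.
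Jensen's formula
\[
 \int_\D\log^+\frac r{|\zeta|}\,dd^cv
   =\frac1{2\pi}\int_0^{2\pi}v(re^{it})\,dt-v(0)
\]
gives
\begin{equation}\label{eq:jensen}
 N_rp=\ell(r),\qquad
 |N_r(\Delta u)|\le2\|u\|_\infty\quad\text{for }u\in C^\infty(M).
\end{equation}
Fix a smooth Hermitian norm on $\Lambda$. The form
$\Theta=dd^c\log\|e\|$ does not depend on the local holomorphic frame
$e$. Fix $A>0$ with $\Theta\le A\omega$ on $M$.

\begin{lemma}\label{lem:growth}
For every $a\in H$ there is $B_a\ge0$ such that
$A\,\mathcal T_a(r)\ge\ell(r)-B_a$ for $0<r<1$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many compact sets $K_j$, each with a frame $e_j$
of $\Lambda$ defined near it. Choose $\delta>0$ so that the flow of
$\iota(e_j)$ starting in $K_j$ exists for complex times $|t|<\delta$.
Points of $E$ are fixed by the flow, so an orbit that starts in $X$
stays in its leaf. Hence there is $c>0$ such that every $x\in X$ is the
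center of a holomorphic disk $\psi\colon\D\to L_x$ with
$\psi'(0)=\iota(\xi)$ and $\|\xi\|\ge c$.

Write $\phi_a'=\iota(s)$, where $s$ is a nowhere vanishing holomorphic
section of $\phi_a^*\Lambda$. Lift the disk centered at $\phi_a(\zeta)$
through $\phi_a$. The Schwarz--Pick lemma gives
$(1-|\zeta|^2)\|s(\zeta)\|\ge c$. Since
$dd^c\log\|s\|=\phi_a^*\Theta\le A\phi_a^*\omega$, Jensen's formula gives
\[
 A\,\mathcal T_a(r)\ge\frac1{2\pi}\int_0^{2\pi}\log\|s(re^{it})\|\,dt
      -\log\|s(0)\|\ge\ell(r)-\log\frac{\|s(0)\|}c. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tube}
\textup{(a)} Let $\phi$ be a holomorphic immersion of a neighborhood of
a closed disk $\overline D\subset\C$ into a leaf. There are a ball
$B\subset\C^{m-1}$ about $0$ and a smooth local diffeomorphism $\Phi$
from a neighborhood of $\overline D\times\overline B$ into $X$ such that
$\Phi(\cdot,0)=\phi$ and each $\Phi(\cdot,t)$ takes values in one leaf.

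\textup{(b)} The function $p$ is upper semicontinuous on $X$.
\end{lemma}

\begin{proof}
(a) Pull $\F$ back by the normal exponential map along $\phi$. Near the
zero section we get a foliation transverse to the fibers, with the zero
section as a leaf. A disk has no holonomy, so this foliation is a
product near $\overline D$.

(b) Let $x_n\to a$ in $X$, with $p(x_n)$ tending to a limit
$q\in[0,\infty]$. Take $\phi$ and $\Phi$ as in (a), with $D=\D$ and
$\phi(0)=a$, and write $x_n=\Phi(y_n)$ with $y_n\to(0,0)$. The slice
$\D\times\{t\}$ through $y_n$, with the complex structure induced by
$\Phi$, is conformally a disk. Let $\psi_n$ map it biholomorphically
onto $\D$, with $\psi_n(y_n)=0$. On this slice
$\Phi^*\oP\le\psi_n^*\omega_\D$, by the Schwarz--Pick lemma. By Montel's
theorem in holomorphic flow boxes, a subsequence of $\psi_n$ converges,
together with its leafwise derivatives, to a holomorphic map
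$\psi\colon\D\to\D$ with $\psi(0)=0$. As $|\psi'(0)|\le1$, we get
$q\le(\omega_\D/\phi^*\omega)(0)$. The infimum of the right side over
$\phi$ is $p(a)$, as one sees by exhausting the universal cover of $L_a$
(minus a point, if it is a sphere) by disks.
\end{proof}

We come to the maximal inequality.

\begin{lemma}\label{lem:max}
Let $T$ be harmonic and $\mu=T\wedge\omega$. Let $f\ge0$ be continuous
on $X$, and let $g\ge0$ be upper semicontinuous on $X$ and continuous
along each leaf. Then the set
\[
 W=\{a\in H:\ N_rf(a)>N_rg(a)\text{ for some }r\in(0,1)\}
\]
is contained in an open set $U\subset X$ with
$\int_Ug\,d\mu\le\int_Xf\,d\mu$.
\end{lemma}

\begin{proof}
\emph{A subsolution near each point of $W$.}
Let $N_rf(a)>N_rg(a)$ and $D=\{|\zeta|<r\}$. Choose a smooth form
$\gamma>\phi_a^*((g-f)\omega)$ on $\overline D$ with
$\int_D\log(r/|\zeta|)\,\gamma<0$. By Jensen's formula, the solution of
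$dd^cv=\gamma$ that vanishes on $\partial D$ has $v(0)>0$. After
subtracting $v(0)/2$, we have $v(0)>0$ and $v<0$ on $\partial D$.

Extend $\phi_a$ to a map $\Phi_a$ on $\overline D\times\overline B$ by
Lemma~\ref{lem:tube}(a), and use $\Phi_a$ to pull back $\Delta$, $f$ and
$g$. Regard $v$ as a function of $(\zeta,t)$. Then $\Delta v+f-g$ is
lower semicontinuous, and it is positive for $t=0$. Shrink $B$ so that
it is positive on $\overline D\times\overline B$. Since $|t|^2$ is
constant along leaves, the function $h_a=v(\zeta)-R|t|^2$ satisfies, for
large $R$,
\begin{equation}\label{eq:sub}
 \Delta h_a>g-f,\qquad h_a(0,0)>0,\qquad
 h_a<0\ \text{ on }\partial(D\times B).
\end{equation}
Let $U$ be the union over $a\in W$ of the open sets
$\Phi_a(\{h_a>0\})$. It contains $W$.

\emph{Gluing.}
Let $K\subset U$ be compact. Finitely many of these open sets cover $K$.
Let $Y$ be the disjoint union of the corresponding boxes $D\times B$,
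with the local diffeomorphism $\Phi\colon Y\to X$ and the function $h$
given by the $\Phi_a$ and $h_a$. Choose $\delta>0$ so small that
$\{h\ge-2\delta\}$ is compact in $Y$ and $K\subset\Phi(\{h>\delta\})$.
Fix a smooth convex function $\chi$ that is zero on $(-\infty,0]$ and
positive on $(0,\infty)$. For $x\in M$, define $u(x)$ by the equation
\begin{equation}\label{eq:glue}
 \chi(-u)+\sum_{y\in\Phi^{-1}(x)}\chi\bigl(h(y)-u\bigr)=\chi(\delta).
\end{equation}
For $u>-2\delta$, only points of the compact set $\{h\ge-2\delta\}$
contribute, so the left side is a smooth function of $(x,u)$. It is at
least $\chi(\delta)$ at $u=-\delta$, it vanishes for large $u$, and its
$u$-derivative is negative wherever it is positive. Thus
\eqref{eq:glue} has a unique solution $u\ge-\delta$, which is smooth on
$M$ and equal to $-\delta$ near $E$. No term of \eqref{eq:glue} exceeds
$\chi(\delta)$, so $u(x)\ge h(y)-\delta$ whenever $\Phi(y)=x$. In
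particular $u>0$ on $K$.

Near a point of $X$, write \eqref{eq:glue} as
$\sum_{j\geq0}\chi(h_j-u)=\chi(\delta)$, where $h_0=0$ and the other
$h_j$ are finitely many branches of $h\circ\Phi^{-1}$. Applying $\Delta$
and using $\chi''\ge0$, we find
\[
 \sum_{j\geq0}\chi'(h_j-u)\,(\Delta h_j-\Delta u)\le0 .
\]
So $\Delta u$ dominates a convex combination of $\Delta h_0=0$ and of
the numbers $\Delta h_j>g-f$. On $K$ the weight of $h_0$ is zero,
because $u>0$ there. Therefore $\Delta u\ge\mathbf 1_K\,g-f$ on $X$, and
\[
 0=\pair T{dd^cu}=\int_X\Delta u\,d\mu\ge\int_Kg\,d\mu-\int_Xf\,d\mu .
\]
Now let $K$ exhaust $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:mass}]
\emph{Mass.}
Let $A'>A$ and apply Lemma~\ref{lem:max} to $f=A'$ and $g=p$. By
Lemma~\ref{lem:growth}, each $a\in H$ satisfies
$A'\mathcal T_a(r)>\ell(r)=N_rp(a)$ for $r$ near $1$. So $W=H$. As $p$
vanishes off $H$, we get $\int_Xp\,d\mu\le A'\|T\|_\omega$. Let $A'$
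decrease to $A$.

\emph{Convergence.}
Normalize $\|T\|_\omega=1$, so that $\mu$ is a probability measure
carried by $H$. Suppose that a real Borel function $k$ with $|k|\le1$
satisfies $\int k\,\Delta u\,d\mu=0$ for all $u\in C^\infty(M)$. Then
the currents $(1\pm k)T$ are harmonic and have sum $2T$. By extremality,
$k$ is constant $\mu$-almost everywhere. The Hahn--Banach theorem now
shows that every real function of mean zero is a limit in $L^1(\mu)$ of
functions $\Delta u$ with $u$ real and smooth.

Fix a smooth real $(1,1)$-form $\theta$ and $\varepsilon>0$. The
function $F=\theta/\omega-\pair T\theta$ is bounded and continuous on
$X$ and has mean zero. Choose $u$ so that $f=|F-\Delta u|$ has
$\int f\,d\mu\le\varepsilon^2$. Lemma~\ref{lem:max} with $g=\varepsilon$
gives an open set $U$ with $\mu(U)\le\varepsilon$ such that
$N_rf(a)\le\varepsilon\mathcal T_a(r)$ for all $a\in H\setminus U$ and
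all $r$. For these $a$, \eqref{eq:jensen} yields
\begin{equation}\label{eq:error}
 |\pair{\tau^a_r-T}\theta|=\frac{|N_rF(a)|}{\mathcal T_a(r)}
   \le\varepsilon+\frac{2\|u\|_\infty}{\mathcal T_a(r)} .
\end{equation}
By Lemma~\ref{lem:growth}, $\mathcal T_a(r)\to\infty$. So the upper
limit of the left side is at most $\varepsilon$ outside a set of measure
at most $\varepsilon$. As $\varepsilon$ is arbitrary,
$\pair{\tau^a_r}\theta\to\pair T\theta$ for almost every $a$. The
currents $\tau^a_r$ are positive of mass one, so it suffices to apply
this to a countable, uniformly dense family of forms $\theta$.
\end{proof}

\section{A projective example with a uniform rate}
\label{sec:rate}

Let $S$ be the compact curve $y^2=x^5-x$ of genus two, with Poincar\'e
form $\omega_S$. The automorphism $(x,y)\mapsto(-x,iy)$ multiplies the
holomorphic form $dx/y$ by $i$. Hence some constant multiple $\eta$ of
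$dx/y$ has both $\sqrt2$ and $i\sqrt2$ among its periods. Let $w$ be the
coordinate on $\C/\Z[i]$. Following \cite[Section~3]{Chen}, put
\begin{gather*}
 M=S\times\C/\Z[i],\qquad \alpha=dw-\eta,\qquad \F=\ker\alpha,\\
 \beta=i\alpha\wedge\bar\alpha,\qquad \Omega=\omega_S+\beta,\qquad
 T=\beta\Big/\!\int_M\beta\wedge\Omega .
\end{gather*}
Then $\Omega$ is K\"ahler, $\F$ is nonsingular, and $T$ is a smooth
closed harmonic current of mass one and full support. Every leaf covers
$S$, so it is hyperbolic and $\Omega$ restricts to $\oP$ on it. We use
the notation of Section~\ref{sec:mass} with $\omega=\Omega$. In
particular $\mathcal T_a(r)=\ell(r)$.

For $k\in\Z^2$, let $V_k$ be the space of functions
\[
 v(s)\exp\bigl(2\pi i(k_1\operatorname{Re}w+k_2\operatorname{Im}w)\bigr),
 \qquad v\in C^\infty(S,\C).
\]
If $\eta=b(z)\,dz$ locally, the leaves are tangent to
$\partial_z+b\,\partial_w$. So $\Delta$ preserves $V_k$, and it acts on
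$v$ as the Laplacian of $S$ plus terms of lower order. This is an
elliptic operator of index zero.

\begin{lemma}\label{lem:mode}
There is a constant $C$ such that
$\|u\|_\infty\le C|k|^2\|\Delta u\|_\infty$ for all $k\ne0$ and
$u\in V_k$. Consequently $\Delta$ is bijective on $V_k$ for $k\neq0$.
\end{lemma}

\begin{proof}
Since the exponential takes all values of modulus one, there is a point
$a=(s,w)$ with $u(a)=\|u\|_\infty$. The periods $\sqrt2$ and $i\sqrt2$
are realized by loops at $s$ whose lengths are bounded independently of
$s$. Lifting these loops to the leaf, we get
\[
 (s,w+\sqrt2)=\phi_a(\zeta_1),\qquad (s,w+i\sqrt2)=\phi_a(\zeta_2),
\]
with $|\zeta_j|\le\rho$ for a fixed $\rho<1$.

The function $q=\|u\|_\infty-\operatorname{Re}u\circ\phi_a$ is
nonnegative, vanishes at $0$, and satisfies
$|dd^cq|\le\|\Delta u\|_\infty\,\omega_\D$. Fix $\rho'\in(\rho,1)$. On
$\{|\zeta|\le\rho'\}$, the maximum principle shows that $q$ differs by
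at most $\ell(\rho')\|\Delta u\|_\infty$ from the nonnegative harmonic
function with the same boundary values. Harnack's inequality then gives
\[
 \|u\|_\infty\bigl(1-\cos(2\pi k_j\sqrt2)\bigr)=q(\zeta_j)
       \le C\|\Delta u\|_\infty,\qquad j=1,2 .
\]
Take $j$ with $k_j\ne0$. Since $|2k_j^2-n^2|\ge1$ for all integers $n$,
we have $\dist(k_j\sqrt2,\Z)\ge1/(4|k_j|)$. Hence
$1-\cos(2\pi k_j\sqrt2)\ge1/(2k_j^2)$, which proves the estimate. An
injective elliptic operator of index zero is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:rate}]
Expand $\theta/\Omega=\sum_kF_k$ in a Fourier series in $w$, with
$F_k\in V_k$. Five integrations by parts give
$\|F_k\|_\infty\le C(1+|k|)^{-5}\|\theta\|_{C^5}$. For $k\ne0$, write
$F_k=\Delta u_k$ by Lemma~\ref{lem:mode}. The Green function of $S$
gives $F_0=c+\Delta u_0$, with $c$ constant and
$\|u_0\|_\infty\le C\|F_0\|_\infty$. Since $(1+|k|)^{-3}$ is summable on
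$\Z^2$,
\begin{equation}\label{eq:series}
 \theta/\Omega=c+\sum_k\Delta u_k,\qquad
 \sum_k\|u_k\|_\infty\le C\|\theta\|_{C^5},
\end{equation}
and the first series converges uniformly.

Let $T'$ be any harmonic current of mass one. Integrating
\eqref{eq:series} against $T'\wedge\Omega$ gives $\pair{T'}\theta=c$. As
$c$ depends only on $\theta$, we conclude that $T'=T$ and
$c=\pair T\theta$. Next apply $N_r$ to \eqref{eq:series}. By
\eqref{eq:jensen},
\[
 \ell(r)\,|\pair{\tau^a_r-T}\theta|\le2\sum_k\|u_k\|_\infty
     \le2C\|\theta\|_{C^5}.
\]
Finally, $\tau^a_r$ is supported in $L_a$ and its limit $T$ has full
support, so every leaf is dense.
\end{proof}

\section{Growth of the characteristic on every hyperbolic leaf}
\label{sec:growth}

\begin{proof}[Proof of Theorem~\ref{main:growth}]
This is Lemma~\ref{lem:growth} with $C_a=B_a/A$.
\end{proof}

Since $\ell(r)\ge\log\frac1{1-r}-\log2$, it follows that
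$\mathcal T_a(r)\ge\frac1{2A}\log\frac1{1-r}$ for $r$ near $1$. No
current enters the proof of Lemma~\ref{lem:growth}, so this answers
Problem~2.4 in full. The constant $A$ is sharp in both
Theorems~\ref{main:mass} and~\ref{main:growth}. Indeed, if $M$ is a
compact hyperbolic curve and $\Lambda=TM$ carries the Poincar\'e metric,
with $\omega=\oP$, then $A=1$ is admissible and equality holds in both,
with $C_a=0$.

\section{Open problems}
\label{sec:open}

Of the three open problems in \cite{Chen}, the one left is that of a
rate on a prescribed foliation. Inequality \eqref{eq:error} is explicit
except for the size of $u$, which comes from the Hahn--Banach theorem.
This suggests the following question.

\begin{openproblem}
For which foliations and extremal harmonic currents $T$ of mass one are
there constants $C$, $\kappa$ and $n$ with the following property? For
every smooth $(1,1)$-form $\theta$ with $\|\theta\|_{C^n}\le1$ and
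$\pair T\theta=0$, and every $0<\varepsilon<1$, some $u\in C^\infty(M)$
satisfies
\[
 \int_X|\theta/\omega-\Delta u|\;T\wedge\omega\le\varepsilon,
 \qquad \|u\|_\infty\le C\varepsilon^{-\kappa}.
\]
\end{openproblem}

By \eqref{eq:series}, the example of Section~\ref{sec:rate} has this
property with $\kappa=0$ and $n=5$.

\bigskip
\noindent\textbf{Statement on the use of artificial intelligence.}
The proofs and the text of this paper were produced by an AI system.

\end{document}
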